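\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{propconstr}[subsubsection]{Proposition-Construction}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{facts}[subsubsection]{Fact}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{goal}[subsubsection]{Goal}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}
\numberwithin{equation}{section}

\newcommand\nc{\newcommand}
\nc\on{\operatorname}
\nc\ol{\overline}
\nc\wt{\widetilde}
\nc\D{\mathrm{D}}
\nc\Bun{\mathrm{Bun}}
\nc\Par{\mathrm{Par}}
\nc\Eis{\mathrm{Eis}}
\nc\CT{\mathrm{CT}}
\nc\Av{\mathrm{Av}}
\nc\PsId{\mathrm{Ps\text{-}Id}}
\nc\DL{\mathbf{DL}}
\nc\DLt{\mathbf{DL}^{\mathrm{tot}}}
\nc\enh{\mathrm{enh}}
\nc\gen{\mathrm{gen}}
\nc\naive{\mathrm{naive}}
\nc\co{\mathrm{co}}
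\nc\ad{\mathrm{ad}}
\nc\Id{\mathrm{Id}}
\nc\id{\mathrm{id}}
\nc\Hom{\on{Hom}}
\nc\Grad{\on{Grad}}
\nc\Filt{\on{Filt}}
\nc\QM{\mathrm{QM}}
\nc\Div{\mathrm{Div}}
\nc\Yg[1]{Y^{#1\text{-}\mathrm{gen}}}
\nc\IGP{\mathbf{I}_\kappa(G,P)}
\nc\bA{\mathbb A}
\nc\bB{\mathbb B}
\nc\Gm{\mathbb G_m}
\nc\fp{\mathfrak p}
\nc\fq{\mathfrak q}
\nc\fu{\mathfrak u}
\nc\cA{\mathcal A}
\nc\cE{\mathcal E}
\nc\cF{\mathcal F}
\nc\cL{\mathcal L}
\nc\cN{\mathcal N}
\nc\cO{\mathcal O}
\nc\cU{\mathcal U}
\nc\cV{\mathcal V}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Deligne--Lusztig duality for parahoric bundles]{Deligne--Lusztig duality on the moduli stack of parahoric bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Deligne--Lusztig duality for twisted D-modules on the stack of equivariant $G$-torsors on a curve with a finite group action. This includes bundles with parahoric level structure, at any quantum level and with any fixed monodromy at the marked points. We show that Drinfeld's pseudo-identity functor is an equivalence, and we compare it with the naive one by means of enhanced Eisenstein series and constant term functors. In the unramified untwisted case these two statements are theorems of D.~Gaitsgory and L.~Chen.
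\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Motivation: Deligne--Lusztig duality}

The duality of Alvis and Curtis \cite{Alv,Cur} on the characters of a finite reductive group is an alternating sum, over standard parabolics, of restriction followed by induction. Deligne and Lusztig \cite{DL} lifted this sum to a complex. In several other settings such a complex measures the difference between two dualities:
\begin{itemize}
\item for representations of $p$-adic groups, by Bernstein, Bezrukavnikov and Kazhdan \cite{BBK};
\item for character D-modules, by Yom Din \cite{YD};
\item for automorphic functions, by Drinfeld and Wang \cite{DW,Wan};
\item for unramified automorphic D-modules, by Chen \cite{Che}.
\end{itemize}
The theorem of Drinfeld and Wang allows ramification, while Chen's categorification of it does not. We extend Chen's theorem to parahoric ramification and to twisted D-modules.

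\subsubsection{Work of \cite{Gai17} and \cite{Che}}
The category $\D(\Bun_G)$ is compactly generated \cite{DG15}. The kernels $\Delta_*\omega$ and $\Delta_!k$ on $\Bun_G\times\Bun_G$ define functors
\[\PsId_\naive,\ \PsId_!:\D(\Bun_G)^\vee\to\D(\Bun_G).\]
Gaitsgory \cite{Gai17} proved that the second is an equivalence; this is \emph{miraculous duality}. Chen \cite[Theorem 0.3.1]{Che} proved that a shift of $\PsId_\naive\circ\PsId_!^{-1}$ is the total cofiber of the cube $P\mapsto\Eis_P^\enh\circ\CT_P^\enh$, as conjectured by Drinfeld, Wang and Gaitsgory.

\subsubsection{Related work}
Beraldo \cite{Ber} studied the spectral counterpart of Chen's theorem, and Beraldo and Chen \cite{BC} used the theorem to prove automorphic gluing. Bogdanova \cite[\S3]{Bog} proved miraculous duality for twisted Betti sheaves on $\Bun_G$, without level structure. Nam \cite{Nam} proved that the category of D-modules on the stack of bundles with Iwahori level structure is compactly generated. We know of no earlier proof of either duality for general curves and groups with parahoric level structure, nor of Deligne--Lusztig duality with a twisting.

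\subsubsection{The current work}
Let $k$ be an algebraically closed field of characteristic $0$, let $X$ be a connected smooth projective curve, and let $G$ be a connected reductive group. Let $\Gamma$ be a finite group that acts faithfully on $X$, and acts on $G$ preserving a Borel subgroup $B$ and a maximal torus $T\subset B$. For a group $H$ with a $\Gamma$-action, put
\[Y_H:=\Bun_H(X)^\Gamma,\qquad Y:=Y_G .\]
Thus $Y_H$ classifies $\Gamma$-equivariant $H$-torsors on $X$. The stack $Y$ is smooth, and is affine of finite type over $\Bun_G(X)$.

Let $\kappa=\cL_1^{c_1}\otimes\dots\otimes\cL_r^{c_r}$ be a twisting, where the $\cL_i$ are any line bundles on $Y$ and $c_i\in k$. We study the DG category $\D_\kappa(Y)$ of all $\kappa$-twisted D-modules.

\begin{exam}\label{ex-parahoric}
Let $x_1,\dots,x_n$ be points on a curve $X_0$ and let $\theta_1,\dots,\theta_n$ be rational coweights. Choose $N$ with all $N\theta_i$ integral. Let $X\to X_0$ be the cover given by an $N$-th root of a rational function with a simple zero at each $x_i$, and let $\Gamma=\mu_N$ act trivially on $G$. Consider equivariant torsors that have local type $\theta_i$ over $x_i$ and trivial local type elsewhere. They form an open and closed substack of $Y$. It is the stack of $G$-torsors on $X_0$ with level structure at $x_i$ given by the stabilizer of the point $\theta_i$ of the extended building; see \cite{BS,PR}.

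This produces all parabolic level structures, including Iwahori ones, and all parahoric level structures if $[G,G]$ is simply connected. Determinant line bundles give the quantum levels. The tautological line bundles at the $x_i$ give the monodromy parameters. Outer actions of $\Gamma$ on $G$ give non-split parahoric group schemes, such as ramified unitary groups \cite{PR,DH}.
\end{exam}

\subsection{The parabolic category $\IGP$}

Let $\Par$ be the poset of $\Gamma$-stable parabolics containing $B$, and let $\Par'=\Par-\{G\}$. Let $P\in\Par$ have Levi subgroup $M\supset T$.

Following Barlev \cite{Bar}, we define a prestack $\Yg P$. An $S$-point is a point of $Y(S)$ with an equivariant reduction to $P$ over a $\Gamma$-stable open subset of $X\times S$ that is dense in each fiber. Reductions that agree on a smaller such subset are identified. There are maps
\[Y\xleftarrow{\ \fp_P^\gen\ }\Yg P\xleftarrow{\ \iota_P\ }Y_P\xrightarrow{\ \fq_P\ }Y_M,\qquad \fp_P:=\fp_P^\gen\circ\iota_P,\]
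and $\fp^\gen_{P\to Q}:\Yg P\to\Yg Q$ for $P\subset Q$. All these prestacks map to $Y$, and we write $\kappa$ for the pulled back twistings. The twisting on $Y_P$ is canonically the pullback of the one on $Y_M$ (\S\ref{ssec-braden}), and $\fq_P^*$ is fully faithful (\S\ref{ssec-modif}). The next definition is adapted from \cite[\S6]{Gai15}.

\begin{defn}
Let $\IGP\subset\D_\kappa(\Yg P)$ be the full subcategory of objects $F$ such that $\iota_P^!F$ is in the essential image of $\fq_P^*$. Put $\CT_P^\gen:=\fq_{P,*}\circ\iota_P^!$.
\end{defn}

\begin{prop}\label{prop-wd}\hfill
\begin{enumerate}
\item The category $\D_\kappa(Y)$ is compactly generated.
\item The functor $\CT_P^\gen:\D_\kappa(\Yg P)\to\D_\kappa(Y_M)$ has a left adjoint, whose image is contained in $\IGP$ and generates it. The inclusion of $\IGP$ has a continuous right adjoint $\Av_P$.
\item The functor $(\fp^\gen_{P\to Q})^!$ has a left adjoint, which sends $\IGP$ into $\mathbf I_\kappa(G,Q)$.
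\end{enumerate}
\end{prop}

The proof is in Appendix \ref{app-wd}. We obtain an adjoint pair
\[\Eis_P^\enh:=\fp^\gen_{P,!}:\IGP\rightleftarrows\D_\kappa(Y):\Av_P\circ(\fp_P^\gen)^!=:\CT_P^\enh .\]

\subsection{The main theorem}

The counits for the inclusions $P\subset Q$ make
\[\DL(P):=\Eis_P^\enh\circ\CT_P^\enh\]
a functor from $\Par$ to endofunctors of $\D_\kappa(Y)$, with $\DL(G)=\Id$. Put
\[\DLt:=\on{coFib}\Big(\colim_{P\in\Par'}\DL(P)\to\DL(G)\Big).\]
By Proposition \ref{prop-wd}(1),
\[\D_{\kappa,-\kappa}(Y\times Y)\simeq\D_\kappa(Y)\otimes\D_{-\kappa}(Y)\simeq\on{LFun}_k(\D_{-\kappa}(Y)^\vee,\D_\kappa(Y)).\]
The twisting $(\kappa,-\kappa)$ is trivialized along the diagonal. So the kernels $\Delta_*\omega_Y$ and $\Delta_!k_Y$ define functors $\PsId_\naive$ and $\PsId_!$ from $\D_{-\kappa}(Y)^\vee$ to $\D_\kappa(Y)$.

\begin{thm}\label{thm-main}
For all $X$, $G$, $\Gamma$ and $\kappa$ as above, the functor $\PsId_!$ is an equivalence, and
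\[\DLt\simeq\PsId_\naive\circ\PsId_!^{-1}[-2\dim Y-\dim Z_G^\Gamma].\]
\end{thm}

\begin{rem}
Here $Z_G$ is the center of $G$, and $\dim Y$ is a locally constant function. All the functors respect decompositions of $Y$ into open and closed substacks, so the theorem holds for each stack in Example \ref{ex-parahoric}. For trivial $\Gamma$ and $\kappa$ it recovers the main theorems of \cite{Gai17} and \cite{Che}, neither of which is used in the proof. We make no claim for level structures deeper than parahoric.
\end{rem}

\subsubsection{A stronger result}
In Proposition-Construction \ref{pc-compactification} we factor the diagonal as
\[Y\xrightarrow{\ b\ }\ol Y\xrightarrow{\ \ol\Delta\ }Y\times Y\]
with $\ol\Delta$ proper, and we define closed substacks $i_P:\ol Y_{\le P}\to\ol Y$ that increase with $P\in\Par$. Put
\[\cA:=b_!k_Y,\qquad \mathbf K(P):=i_{P,*}\,i_P^!\,\cA .\]
The next theorem computes the whole cube $\DL$.

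\begin{thm}\label{thm-cube}
There is a canonical isomorphism of functors $\Par\to\D_{\kappa,-\kappa}(Y\times Y)$
\[\ol\Delta_*\mathbf K(P)\simeq(\DL(P)\otimes\Id)(\Delta_!k_Y).\]
\end{thm}

\begin{rem}
Compactifying the diagonal is an idea of Drinfeld. Its use for Deligne--Lusztig duality was proposed by Gaitsgory and carried out in \cite{Che}, which also applies hyperbolic localization to the compactification. The cube in \cite{Che} is formed from the $*$-restrictions of a $*$-extension to the locally closed strata. We use the local cohomology of the $!$-extension along the closed strata. With this choice the comparison of constant terms follows from one application of Braden's theorem, on an algebraic stack. We need neither second adjointness for the prestack $\Yg P$ nor local models of the compactification.
\end{rem}

\subsection{Organization of this paper}
Section \ref{sec-outline} reduces both theorems to four statements, which are proved in the four sections after it. Appendix \ref{app-dmod} treats twisted D-modules and Braden's theorem. Appendix \ref{app-wd} proves Proposition \ref{prop-wd}. The appendices do not depend on Sections 1--5.

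\subsection{Notations and conventions}
DG categories are cocomplete, functors are continuous, and $\Hom$ is the Hom complex. Prestacks are locally of finite type over $k$. Proper maps are schematic. We omit a twisting from the notation when it is pulled back from $(\kappa,-\kappa)$ on $Y\times Y$.

The simple roots are $\alpha_i$, $i\in I$. For $P\in\Par$ we write $J\subset I$ for the subset corresponding to $M$. So $\Par$ is the cube of $\Gamma$-stable subsets of $I$. We write $U$ for the unipotent radical of $P$, $\fu$ for its Lie algebra, and $P^-$ for the opposite parabolic. Let $\gamma$ be the sum of the coroots of the roots in $\fu$. It is a $\Gamma$-invariant central cocharacter of $M$ with positive weights on $\fu$. The vector bundle attached to a torsor $E$ and a representation $V$ is $V_E$.

\section{Outline of the proof}\label{sec-outline}

\subsection{Step 1: compactifying the diagonal}

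\begin{propconstr}\label{pc-compactification}
There are a factorization $\Delta=\ol\Delta\circ b$ with $\ol\Delta:\ol Y\to Y\times Y$ proper, and closed substacks $\ol Y_{\le P}\subset\ol Y$, with the following properties.
\begin{enumerate}
\item $\ol Y_{\le G}=\ol Y$, and $\ol Y_{\le P}\cap\ol Y_{\le Q}=\ol Y_{\le P\cap Q}$ as sets.
\item Let $j_0:\ol Y^\circ\to\ol Y$ be the complement of $\bigcup_{P\in\Par'}\ol Y_{\le P}$. Then $b=j_0\circ\delta$, and $\delta_!k_Y\simeq\delta_*k_Y[-\dim Z_G^\Gamma]$.
\item There are proper maps $f_P:\ol Y_{\le P}\to\Yg P\times Y$ over $Y\times Y$, functorial in $P$.
\end{enumerate}
\end{propconstr}

Put $\cF_P:=f_{P,*}i_P^!\cA$, so that $\cF_G=\Delta_!k_Y$. As in \cite[\S2.3]{Che}, we record the functoriality in $P$ with fibrations.

Let $\mathcal D$ and $\ol{\mathcal D}$ be the Cartesian fibrations over $\Par$ with fibers $\D(\Yg P\times Y)$ and $\D(\ol Y_{\le P})$, whose transition functors are $!$-pullbacks. Both are also coCartesian. The functors $f_P^!$ form a functor $\mathcal D\to\ol{\mathcal D}$ that preserves Cartesian arrows. Hence the $f_{P,*}$ form a relative left adjoint \cite[Proposition 7.3.2.6]{HA}, which preserves coCartesian arrows.

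Applying it to the section $P\mapsto i_P^!\cA$ gives a section $P\mapsto\cF_P$ of $\mathcal D$. The pushforward of this section to the fiber over $G$ is $P\mapsto\ol\Delta_*\mathbf K(P)$. The arrow $P\to G$ gives a map
\[\theta_P:\cF_P\to(\fp_P^\gen\times\id)^!\cF_G .\]

\subsection{Step 2: equivariance}

\begin{prop}\label{prop-equiv}
The object $\cF_P$ lies in $\IGP\otimes\D_{-\kappa}(Y)$.
\end{prop}

\subsection{Step 3: comparing constant terms}

\begin{prop}\label{prop-ct}
The map $(\CT_P^\gen\otimes\Id)(\theta_P)$ is an isomorphism.
\end{prop}

\subsubsection{Deduction of Theorem \ref{thm-cube}}
By Proposition \ref{prop-equiv}, $P\mapsto\cF_P$ is a section of the full subcategory $\mathcal I\subset\mathcal D$ with fibers $\IGP\otimes\D_{-\kappa}(Y)$. By Proposition \ref{prop-wd}, $\mathcal I\to\Par$ is Cartesian and coCartesian, and its inclusion in $\mathcal D$ preserves coCartesian arrows.

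By Proposition \ref{prop-wd}(2), the functor $\CT_P^\gen\otimes\Id$ is conservative on the fiber of $\mathcal I$, and it inverts the counit of $\Av_P\otimes\Id$. So by Proposition \ref{prop-ct}, $\theta_P$ induces an isomorphism
\[\cF_P\simeq(\CT_P^\enh\otimes\Id)(\cF_G).\]
Thus $P\mapsto\cF_P$ is the Cartesian section of $\mathcal I$ with value $\Delta_!k_Y$ at $G$. By the definition of $\DL$, its pushforward to the fiber over $G$ is $P\mapsto(\DL(P)\otimes\Id)(\Delta_!k_Y)$.

\qed[Theorem \ref{thm-cube}]

\subsection{Step 4: inverting the pseudo-identity functor}

Let $\mathcal T$ be the total cofiber of $\mathbf K$. Then $j_0^*\mathcal T\simeq\delta_!k_Y$. Let $Q$ be maximal in $\Par'$. By Proposition-Construction \ref{pc-compactification}(1), $i_Q^!$ inverts the maps $\mathbf K(P\cap Q)\to\mathbf K(P)$. These include all edges of the cube in one direction, so $i_Q^!\mathcal T=0$. Therefore
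\[\mathcal T\simeq j_{0,*}\delta_!k_Y\simeq b_*\omega_Y[-2\dim Y-\dim Z_G^\Gamma].\]
Applying $\ol\Delta_*$ and Theorem \ref{thm-cube}, we get
\begin{equation}\label{eq-DL}
\DLt\circ\PsId_!\simeq\PsId_\naive[-2\dim Y-\dim Z_G^\Gamma].
\end{equation}
Theorem \ref{thm-main} now follows from the next result, whose proof uses \eqref{eq-DL}.

\begin{prop}\label{prop-mir}
The functor $\PsId_!$ is an equivalence.
\end{prop}

\section{Step 1}

\subsection{Recollections: the wonderful compactification}

Let $\mathfrak n$ be the nilradical of $\on{Lie}B$. Let $V\subset\Lambda^{\dim\mathfrak n}\mathfrak g$ be the submodule generated by $\Lambda^{\dim \mathfrak n}\mathfrak n$. It is $\Gamma$-stable, and irreducible of highest weight $2\rho$. The closure $\ol G$ of $G_\ad$ in $\mathbb P(\on{End}V)$ is the wonderful compactification \cite{DP}. Let $C\subset\on{End}V$ be the cone over it.

For $t\in\bA^I$, let $e(t)\in C$ act on the weight space of $2\rho-\sum n_i\alpha_i$ by $\prod t_i^{n_i}$. For $P\in\Par$, let $V_P\subset V$ be the subspace of top $\gamma$-weight. The group $P$ acts on $V_P$ through $M$.

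\begin{facts}\label{fact-wond}\hfill
\begin{enumerate}
\item The $(G\times G)$-orbits on $\ol G$ are labelled by the subsets of $I$, and $[e(t)]$ has label $\{i:t_i\ne0\}$. The closure $\ol G_{\le J}$ of the orbit $J$ is the union of the orbits $J'\subset J$. The open orbit is $G_\ad=\ol G\cap\mathrm{PGL}(V)$.
\item The map $G\times\Gm\times\bA^I\times G\to C-\{0\}$, $(g_1,c,t,g_2)\mapsto c\,g_1e(t)g_2^{-1}$, is smooth and surjective.
\item There is a morphism $\ol G_{\le J}\to G/P$ sending $[g_1e(t)g_2^{-1}]$ to $g_1P$. The points of its fiber over the base point are the $[\phi]\in\ol G$ with $\on{im}\phi\subset V_P$.
\end{enumerate}
\end{facts}

These are the local structure theorem and the description of orbit closures in \cite{DP}. For the last assertion, suppose that $g_1e(t)g_2^{-1}$ has image in $V_P$. Then $g_1$ moves the highest weight line into $V_P$. As $2\rho$ is regular, the Bruhat decomposition gives $g_1\in P$. Each $2\rho-\alpha_i$ is a weight of $V$, so $t_i=0$ for $i\notin J$. The converse is clear.

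For $t\in\bA^I$, let $u\mapsto u_t$ be the endomorphism of $U$ that scales the root subgroup of $\sum n_i\alpha_i$ by $\prod t_i^{n_i}$. If the $t_i$ are invertible, then $[e(t)]$ is an element $\tau\in T/Z_G$, and $u_t=\tau^{-1}u\tau$. Hence for all $t$
\begin{equation}\label{eq-commute}
u\,e(t)=e(t)\,u_t,\qquad\text{and}\qquad u_t=1\ \text{ if $t_i=0$ for all $i\notin J$}.
\end{equation}

\subsection{Proof of Proposition-Construction \ref{pc-compactification}}

An $S$-point of $\ol Y$ consists of $E_1,E_2\in Y(S)$, a line bundle $\cN$ on $S$, and a $\Gamma$-equivariant map
\[\phi:\cN\otimes V_{E_2}\to V_{E_1}.\]
We require that $\phi$ satisfy the equations of $C$, and that it not vanish identically on any fiber of $X\times S\to S$. This is a closed substack of the projectivized space of maps $V_{E_2}\to V_{E_1}$, so $\ol\Delta$ is proper. Put $b(E)=(E,E,\id)$.

Let $\ol Y_{\le P}$ be the locus where $\phi$ satisfies the equations of $\ol G_{\le J}$. At a geometric point of $\ol Y$, the generic value of $\phi$ lies in one orbit, whose label is $\Gamma$-stable. This gives (1), and shows that $\ol Y^\circ$ is the locus where $\phi$ is generically invertible.

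On $\ol Y_{\le P}$, Fact \ref{fact-wond}(3) gives a reduction of $E_1$ to $P$ over the set where $\phi\ne0$. This defines $f_P$, compatibly with inclusions of parabolics. It is proper by Lemma \ref{lem-gen}(1). This gives (3).

The $G$-module $\det V$ is trivial, so $\det\phi$ is constant along $X$. Over $\ol Y^\circ$ the map $\phi$ is therefore invertible everywhere, and up to a scalar it is an isomorphism of the induced $G_\ad$-torsors. So
\[\ol Y^\circ\simeq Y\times_{Y_{G_\ad}}Y\simeq Y\times Y_{Z_G},\]
and $\delta$ is induced by the maps $\mathrm{pt}\xrightarrow{h}\bB Z_G^\Gamma\to Y_{Z_G}$. The second map is a closed embedding. Indeed, $\bB Z_G$ is closed in $\Bun_{Z_G}(X)$, and $\bB Z_G^\Gamma$ is a component of $(\bB Z_G)^\Gamma$.

On each component of $Y$, the twisting on $Y\times\bB Z_G^\Gamma$ is pulled back from $\bB Z_G^\Gamma$. It remains to see that $h_!k\simeq h_*k[-\dim Z_G^\Gamma]$ for any twisting on $\bB Z_G^\Gamma$. Write $Z_G^\Gamma$ as a product of a finite group and copies of $\Gm$. For a finite group, $h$ is finite. On $\bB\Gm$, a non-integral twisting has the zero category of D-modules. An integral twisting can be removed, and then $h_!k\simeq h_*k[-1]$ by the Gysin triangles. This gives (2).

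\qed[Proposition-Construction \ref{pc-compactification}]

\section{Step 2}

The argument reglues torsors at one point by loops in $U$. This is the usual way to prove such equivariance statements; compare \cite[\S6.2]{BG}.

\subsection{Reduction to the fibers}

Put $R:=Y_P\times_Y\ol Y$, where $\ol Y\to Y$ is given by $E_1$. By Lemma \ref{lem-gen}(1), $Y_P\times_{\Yg P}\ol Y_{\le P}$ is closed in $R$. By Fact \ref{fact-wond}(3), it has the same points as the closed substack
\[Z^+:=\{(E_P,E_2,\phi)\in R:\ \phi\text{ factors through }(V_P)_{E_P}\}.\]
So the two have the same D-modules. As $P$ acts on $V_P$ through $M$, we have
\[Z^+=Y_P\times_{Y_M}Z^0,\]
where $Z^0$ classifies the analogous triples $(E_M,E_2,\phi)$. Let $q:Z^+\to Z^0$ be the projection, and let $\cA^+$ be the $!$-pullback of $\cA$ to $Z^+$.

\begin{lem}\label{lem-pulled}
The object $\cA^+$ is in the essential image of $q^*$.
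\end{lem}

This implies Proposition \ref{prop-equiv}. By base change, $(\iota_P\times\id)^!\cF_P$ is the pushforward of $\cA^+$ to $Y_P\times Y$. By the lemma and base change again, it is in the image of $(\fq_P\times\id)^*$. This condition describes $\IGP\otimes\D_{-\kappa}(Y)$, because tensoring with a dualizable category preserves fiber products.

To prove the lemma, consider the cone of $q^*q_*\cA^+\to\cA^+$. It is holonomic, so it vanishes if its $!$-fibers at $k$-points vanish. Its formation commutes with $!$-restriction to the fibers of $q$, and these fibers have trivial cohomology. So the following suffices.

\begin{goal}
The $!$-restriction of $\cA^+$ to the fiber $\mathfrak F$ of $q$ over a $k$-point is constant.
\end{goal}

\subsection{Proof of Lemma \ref{lem-pulled}}

Let $x=(E_P,E_2,\phi)$ be a $k$-point of $\mathfrak F$. Choose $y\in X$ with trivial stabilizer and $\phi(y)\ne0$, and let $z$ be a uniformizer at $y$. We use the regluing notation of \S\ref{ssec-modif}.

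Choose a smooth map $S\to\ol Y$, with $S$ affine and $\cN$ trivial, and a point $s\in S$ over the image of $x$. Replace $S$ by a suitable affine \'etale neighborhood of $s$. By Fact \ref{fact-wond}(2) and infinitesimal lifting, there are then trivializations of the universal torsors $E_1,E_2$ over $\cO(S)[[z]]$ in which
\[\phi=c\cdot e(t),\qquad c\in\cO(S)[[z]]^\times,\quad t\in\cO(S)[[z]]^I .\]
At the point $s$ we have $t_i=0$ for $i\notin J$. By Fact \ref{fact-wond}(3), the trivialization of $E_1$ at $s$ comes from a trivialization of $E_P$.

Let $\bA$ be the affine space $\gamma(z)^{-n}U[[z]]\gamma(z)^n/U[[z]]$. Lift it to a family $u:\bA\to U((z))$ with $u(0)=1$, by taking products of polar parts in the root subgroups. By \S\ref{ssec-modif}, for $n\gg0$ the map
\[\bA\to\mathfrak F,\qquad v\mapsto(E_P^{u(v)},E_2,\phi),\]
is a torsor under a unipotent group. Fix such an $n$. By \eqref{eq-commute}, $\phi$ stays regular when we reglue $E_1$ by $u$ and $E_2$ by $u_t$. We get a map
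\[a:\bA\times S\to\ol Y,\qquad (E_1^{u},\,E_2^{u_t},\,\phi).\]
Since $u_t=1$ at $s$, the restriction of $a$ to $\bA\times\{s\}$ is the composition $\bA\to\mathfrak F\to\ol Y$. The map $a$ has three further properties.

\begin{itemize}
\item[(i)] \emph{It is smooth on a neighborhood $\Omega$ of $\{0\}\times S$.} Indeed, $(\on{pr},a):\bA\times S\to\bA\times\ol Y$ is a map of flat $\bA$-stacks whose fiber over $0$ is smooth.

\item[(ii)] \emph{Let $b_S:S'\to S$ be the base change of $b$ to $S$. Then the base change of $b$ along $a$ is $\id_\bA\times b_S$.} A lift along $b$ is an equivariant isomorphism $E_2\to E_1$ that induces $\phi$ up to a scalar. Regluing changes nothing away from $\Gamma y$. On the disc at $y$, a lift is a section $\tau$ of $T$ over $[e(t)]$, and $u^{-1}\tau u_t=\tau$. So lifts before and after regluing correspond to each other.

\item[(iii)] \emph{The twisting on $\bA\times S$ and its trivialization on $\bA\times S'$ are pulled back from $S$ and $S'$.} The reglued torsors depend only on $u$, on $E_1,E_2$, and on jets of some finite order of $t$ and of the trivializations. So $\ol\Delta\circ a$ factors through $\bA\times S''$, for a map from $S$ to a smooth stack $S''$. Line bundles on $\bA\times S''$ come from $S''$. Units on $\bA\times S'$ come from $S'$, as $S'$ is smooth.
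\end{itemize}

By smooth base change, $a^!\cA$ agrees on $\Omega$ with an object pulled back from $S$. Hence the pullback of $\cA^+|_{\mathfrak F}$ to $\bA$ is constant near $0$.

Since $x$ was arbitrary, the cohomology modules of $\cA^+|_{\mathfrak F}$ are lisse on all of $\mathfrak F$. Their pullbacks to $\bA$ are flat connections that are trivial on a dense open subset, so they are trivial. As $\bA$ has trivial cohomology, the pullback of the whole complex is constant. Pullback along $\bA\to\mathfrak F$ is fully faithful, so $\cA^+|_{\mathfrak F}$ is constant.

\qed[Lemma \ref{lem-pulled} and Proposition \ref{prop-equiv}]

\section{Step 3}

\subsection{Proof of Proposition \ref{prop-ct}}

The map $f_P$ is the closed embedding $\ol Y_{\le P}\to\Yg P\times_Y\ol Y$ followed by a base change of $\ol\Delta$. The map $\theta_P$ is the pushforward of the counit for this closed embedding. By base change along $\iota_P$, the map $(\iota_P\times\id)^!\theta_P$ is the pushforward of the counit for $Z^+\subset R$. Passing to the cone leaves the following.

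\begin{goal}
The $!$-pullback of $\cA$ to $R-Z^+$ has zero $*$-pushforward to $Y_M\times Y$.
\end{goal}

Let $V=\bigoplus V_m$ be the grading by $\gamma$-weights, and let $m_0$ be the top weight, so that $V_{m_0}=V_P$. The subspaces $V_{\ge m}$ are $P$-stable, and the subspaces $V_{\le m}$ are $P^-$-stable. Define
\begin{align*}
R_m^+&\subset Y_P\times_Y\ol Y: &&\phi\text{ factors through }(V_{\ge m})_{E_P},\\
R_m^0&\subset Y_M\times_Y\ol Y: &&\phi\text{ factors through }(V_m)_{E_M},\\
R_m^-&\subset Y_{P^-}\times_Y\ol Y: &&\phi\text{ factors through }(V_{\le m})_{E_{P^-}}.
\end{align*}
In each case we also require the induced map to $(V_m)_{E_M}$ to be nonzero on every fiber of $X\times S\to S$. The $R_m^+$ form a finite stratification of $R$, and $R^+_{m_0}=Z^+$.

We identify these stacks with graded and filtered points of $\ol Y$, in the sense of \S\ref{ssec-braden}. The cocharacter $(\gamma,1)$ gives the open and closed substack $Y_M\times Y$ of $\Grad(Y\times Y)$, with attractor $Y_P\times Y$ and repeller $Y_{P^-}\times Y$. To lift a map $S\times(\bA^1/\Gm)\to Y\times Y$ from the attractor to $\ol Y$, we need a line bundle and a map $\phi$.

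Locally on $S$, the line bundle is a line bundle $\cN$ on $S$ placed in some weight $m$. A graded map from $\cN\otimes V_{E_2}$ to the Rees module of $V_{E_P}$ is then a map to $(V_{\ge m})_{E_P}$. Its restriction to $0\in\bA^1$ is the induced map to $(V_m)_{E_M}$. The equations of $C$ may be checked over the dense open point of $\bA^1/\Gm$. The same reasoning applies to $\bB\Gm$ and to $P^-$. Thus $R_m^0$ is open and closed in $\Grad(\ol Y)$, with attractor and repeller
\[R_m^0\xleftarrow{\ q^\pm\ }R_m^\pm\xrightarrow{\ p^\pm\ }\ol Y .\]

Let $m<m_0$. Then $V_{\le m}\ne V$, so $\phi$ is nowhere invertible on $R_m^-$. Hence the image of $p^-$ does not meet the image of $b$. Let $\cV\subset R_m^0$ be a quasi-compact open substack and $F\in\D(\cV)$. Restricting $p^-$ and $q^-$ to the preimage of $\cV$, Theorem \ref{thm-braden} gives
\[\Hom\big((q^+_*p^{+,!}\cA)|_\cV,F\big)\simeq\Hom(b_!k_Y,\,p^-_*q^{-,!}F)\simeq\Hom(k_Y,\,b^!p^-_*q^{-,!}F)=0 .\]
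So $q^+_*p^{+,!}\cA=0$. The map $R_m^+\to Y_M\times Y$ factors through $q^+$. Therefore every stratum of $R-Z^+$ contributes zero.

\qed[Proposition \ref{prop-ct}]

\section{Step 4}

We follow the plan of \cite{Gai17} and treat Eisenstein and cuspidal objects separately. On the Eisenstein part, we deduce full faithfulness from \eqref{eq-DL} by a cancellation argument.

We use induction on $\dim G$, and assume Proposition \ref{prop-mir} for the Levi subgroups of all $P\in\Par'$ and all twistings. We fix a degree as in \S\ref{ssec-reduction}. Write $\Phi$ for $\PsId_!$, and $\Psi$ for the right side of \eqref{eq-DL}.

\subsection{Formal preliminaries}

Let $j:\cU\to Y$ be as in Lemma \ref{lem-reduction}, so that $j_!$ exists. Put $j_\co:=(j^*)^\vee$ and $j^?:=(j_!)^\vee$. Then $j_\co:\D_\kappa(\cU)\to\D_{-\kappa}(Y)^\vee$ is fully faithful and left adjoint to $j^?$. Let $\Phi_\cU$ be the endofunctor of $\D_\kappa(\cU)$ with kernel $\Delta_!k_\cU$. Restricting the kernels to $Y\times\cU$ and $\cU\times Y$ gives
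\begin{equation}\label{eq-formal}
\Phi\circ j_\co\simeq j_!\circ\Phi_\cU,\qquad j^*\circ\Phi\simeq\Phi_\cU\circ j^?,\qquad\PsId_\naive\circ j_\co\simeq j_* .
\end{equation}
So $\Psi$ is fully faithful on the image of each $j_\co$. In particular it is fully faithful on compact objects.

For a compact object $A\in\D_{\mp\kappa}(Y)$, let $A^\vee=\Hom(A,-)$ be the corresponding compact object of the dual category. Put $A^\sharp:=\Phi(A^\vee)\in\D_{\pm\kappa}(Y)$. For $A\in\D_\kappa(Y)$ compact and any $F\in\D_{-\kappa}(Y)^\vee$, the symmetry of the kernel gives
\begin{equation}\label{eq-sym}
\Hom(A,\Phi F)\simeq(A^\vee\otimes F)(\Delta_!k_Y)\simeq F(A^\sharp).
\end{equation}
In particular $\Hom(A_1,A_2^\sharp)\simeq\Hom(A_2,A_1^\sharp)$, naturally in compact $A_1$ and $A_2$.

\subsection{Eisenstein objects}

Let $Q$ be $P$ or $P^-$, for some $P\in\Par'$. By Proposition \ref{prop-wd}, applied with $B$ or with the opposite Borel, the functor $\CT_Q:=\fq_{Q,*}\fp_Q^!$ has a left adjoint $\Eis_Q$. The latter preserves compactness.

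Let $\cE_\kappa\subset\D_\kappa(Y)$ be generated by the images of all these $\Eis_Q$. Objects of its right orthogonal are called \emph{cuspidal}. Let $\cE_\co\subset\D_{-\kappa}(Y)^\vee$ be generated by the $A^\vee$ with $A\in\cE_{-\kappa}$ compact. The next lemma extends the ``strange functional equation'' of \cite{Gai17}.

\begin{lem}\label{lem-strange}
For compact $A\in\D_{-\kappa}(Y_M)$ we have $(\Eis_QA)^\sharp\simeq\Eis_{Q^-}(A^\sharp)$.
\end{lem}

\begin{proof}
The object $A$ is the $!$-extension of a compact object $A_0$ on a quasi-compact open $\cV\subset Y_M$. The two sides are obtained by applying $\Id\otimes A_0^\vee$ to
\[(\Id\otimes\CT_Q)(\Delta_!k_Y)|_{Y\times\cV}\qquad\text{and}\qquad(\Eis_{Q^-}\otimes\Id)(\Delta_!k_{Y_M}|_{Y_M\times\cV}).\]
Let $\cV^-\subset Y_{Q^-}$ be the preimage of $\cV$, and let $h:\cV^-\to Y\times\cV$ be the natural map. Both objects corepresent the functor $K\mapsto\Hom(k_{\cV^-},h^!K)$. For the first this follows from Theorem \ref{thm-braden} and base change. For the second it follows from adjunction and base change.
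\end{proof}

\begin{lem}\label{lem-eis}
The operation $\sharp$ exchanges the compact objects of $\cE_\kappa$ and $\cE_{-\kappa}$, and $\Phi$ restricts to an equivalence $\cE_\co\to\cE_\kappa$.
\end{lem}

\begin{proof}
By induction, $\sharp$ is an anti-equivalence on compact objects on $Y_M$. It is adjoint to itself, so it is an involution there. By Lemma \ref{lem-strange}, $\sharp$ sends compact objects of $\cE_{\pm\kappa}$ to compact objects of $\cE_{\mp\kappa}$. Moreover, for $A=\Eis_QA_M$ with $A_M$ compact, there exists an isomorphism $A^{\sharp\sharp}\simeq A$. It suffices to show that for these generators the unit $\eta:A\to A^{\sharp\sharp}$ is an isomorphism.

Let $f:A_1\to A$ be the fiber of $\eta$. Under adjunction, $\eta\circ f=0$ corresponds to $f^\sharp=\Phi(f^\vee)$. So $\Phi(f^\vee)=0$, and $\Psi(f^\vee)=0$ by \eqref{eq-DL}. As $\Psi$ is fully faithful on compact objects, $f=0$. Hence
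\[A\simeq A^{\sharp\sharp}\simeq A\oplus A_1[1].\]
On any smooth affine chart, the cohomology modules of $A$ are coherent, hence Noetherian. A Noetherian module is not isomorphic to a proper quotient of itself. So $A_1=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-mir}}

Fix $j:\cU\to Y$ as in Lemma \ref{lem-reduction}. The complement of $\cU$ is covered by substacks $\fq_P^{-1}(\cV)$ on which $\fq_{P,*}$ is an equivalence. A cuspidal object has zero $!$-restriction to each of them, so it is a $*$-extension from $\cU$. Taking left orthogonals, we get
\begin{equation}\label{eq-ker}
\ker(j^*)\subset\cE_{\pm\kappa}.
\end{equation}
Let $\epsilon:\Id\to\DLt$ be the canonical map. By Proposition \ref{prop-wd}(2), for $P\in\Par'$ the functor $\DL(P)$ takes values in $\cE_\kappa$ and kills cuspidal objects. So the cone of $\epsilon$ takes values in $\cE_\kappa$, and $\epsilon$ is invertible on cuspidal objects.

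\subsubsection{The image of $\Phi$ generates}
The image contains $\cE_\kappa$. By \eqref{eq-ker}, modulo $\cE_\kappa$ every object is a $*$-extension from $\cU$, and so has the form $\Psi F$. By \eqref{eq-DL}, $\Psi F$ and $\Phi F$ agree modulo $\cE_\kappa$. It remains to prove that
\begin{equation}\label{eq-ff}
\Hom(F',F)\to\Hom(\Phi F',\Phi F)
\end{equation}
is always an isomorphism.

\subsubsection{Reduction to cuspidal $F'$}
Every object of $\D_{-\kappa}(Y)^\vee$ is an extension of an object of $\cE_\co^\perp$ by an object of $\cE_\co$. The objects of $\cE_\co^\perp$ are the functionals that vanish on $\cE_{-\kappa}$. By \eqref{eq-sym} and Lemma \ref{lem-eis}, $\Phi$ sends them to cuspidal objects.

Let $F'\in\cE_\co$. Then \eqref{eq-ff} is an isomorphism for $F\in\cE_\co$ by Lemma \ref{lem-eis}, and both sides vanish for $F\in\cE_\co^\perp$. So we may assume $F'\in\cE_\co^\perp$.

By \eqref{eq-ker}, the functional $F'$ factors through $j^*$, that is, $F'$ is in the image of $j_\co$. By \eqref{eq-formal}, $A':=\Phi F'$ is a $!$-extension from $\cU$, and both sides of \eqref{eq-ff} vanish when $j^?F=0$. So we may also assume $F=j_\co F_0$. Put $A:=\Phi F$.

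\subsubsection{End of the proof}
The composition
\[\Hom(F',F)\to\Hom(A',A)\to\Hom(\DLt A',\DLt A)\]
is an isomorphism, because $\Psi$ is fully faithful on the image of $j_\co$. Since $A'$ is cuspidal, the second arrow is identified with $\Hom(A',\epsilon_A)$. So it suffices to show that $\Hom(A',\DL(P)A)=0$ for $P\in\Par'$. This complex depends only on $j^*\DL(P)A$.

By Theorem \ref{thm-cube}, $j^*\DL(P)A$ is the value on $F_0$ of the functor with kernel $\ol\Delta_*\mathbf K(P)|_{\cU\times\cU}$. The part of $\ol Y_{\le P}$ over $\cU\times\cU$ is of finite type. By Lemma \ref{lem-gen}(2), it is stratified by the preimages of finitely many $Y_P^d$. By Lemma \ref{lem-pulled}, the contribution of each stratum is the $*$-pushforward of an object on $Y_P^d\times\cU$ that is pulled back from $Y_M\times\cU$. The preimage of $\cU$ in $Y_P^d$ is quasi-compact.

Hence $j^*\DL(P)A$ is a finite extension of objects $j^*p_*q^!F_1$. Here $F_1$ is an object on a quasi-compact open $\cV\subset Y_M$, and $p,q$ are the restrictions of $\fp_P,\fq_P$ to $\fq_P^{-1}(\cV)$. By Theorem \ref{thm-braden},
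\[\Hom(j^*A',j^*p_*q^!F_1)\simeq\Hom(A',p_*q^!F_1)\simeq\Hom(\CT_{P^-}(A')|_\cV,F_1)=0 .\]

\qed[Proposition \ref{prop-mir} and Theorem \ref{thm-main}]

\appendix

\section{Theory of twisted D-modules}\label{app-dmod}

\subsection{Standard functors}

Let $\chi$ be the Kummer local system on $\mathbf T=\Gm^r$ with exponents $c_1,\dots,c_r$. For us a twisting $\kappa$ on a prestack $W$ is a $\mathbf T$-torsor, and $\D_\kappa(W)$ is the category of $(\mathbf T,\chi)$-equivariant D-modules on its total space. Twistings are added as torsors.

We use the formalism of \cite{DG13} in its twisted form. Let $W$ be QCA, that is, quasi-compact with affine stabilizers. Then $\D_\kappa(W)$ is compactly generated, its compact objects are coherent, and its dual is $\D_{-\kappa}(W)$. We take $*$-pushforwards only along quasi-compact maps whose fibers have unipotent stabilizers. These are continuous and commute with $!$-pullback. The $!$-pushforward is always defined on holonomic objects. The K\"unneth equivalence holds for a product of prestacks when the category of one factor is dualizable.

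The next lemma is the twisted form of the results on truncative substacks in \cite[\S3]{DG15}.

\begin{lem}\label{lem-trunc}
Let $j:W^\circ\to W$ be an open substack of a QCA stack. Suppose its complement is a finite union of locally closed substacks, and that $!$-restriction to each of them preserves compactness for the twistings $\pm\kappa$. Then $j^*$ has a left adjoint for these twistings.
\end{lem}

\begin{proof}
By duality it suffices to show that $j_*$ preserves compactness. Compactness is Zariski local, by finite \v Cech resolutions. Also, the compact objects on an open substack are generated by restrictions of compact objects. So the hypothesis passes to open substacks and the conclusion is local on $W$.

We may therefore assume that one piece $W_1$ of the complement is closed. Pushforward from $W-W_1$ preserves compactness, by the excision triangle. Pushforward from $W^\circ$ to $W-W_1$ does so by induction on the number of pieces.
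\end{proof}

\subsection{Braden's theorem}\label{ssec-braden}

Let $W$ be an algebraic stack in which every quasi-compact open substack is the quotient of an algebraic space of finite type by some $\mathrm{GL}_N$. This holds for $\Bun_G(X)$. So it holds for every stack that is schematic and locally of finite type over $\Bun_G(X)$.

Following \cite{HL}, let $\Grad(W)$ be the stack of maps $\bB\Gm\to W$. Let $\Filt^\pm(W)$ be the stack of maps $\bA^1/\Gm\to W$, where $\Gm$ acts with weight $\pm1$. For an open $\cV\subset\Grad(W)$, call its preimages $\cV^\pm\subset\Filt^\pm(W)$ the \emph{attractor} and the \emph{repeller}. Evaluation at $0$ and $1$ gives maps
\[\cV\xleftarrow{\ q^\pm\ }\cV^\pm\xrightarrow{\ p^\pm\ }W .\]
A line bundle on $S\times(\bA^1/\Gm)$ is a line bundle on $S$ together with a locally constant weight. So for a twisting $\kappa$ on $W$, its pullback to $\cV^\pm$ is canonically pulled back from $\cV$.

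For $\bB G$, the component given by $\gamma$ is $\bB M$, with attractor $\bB P$ and repeller $\bB P^-$. Taking equivariant maps from $X$, we see that $Y_M$ is open and closed in $\Grad(Y)$, with attractor $Y_P$ and repeller $Y_{P^-}$. Replacing $\gamma$ by $\gamma^{-1}$ exchanges the two.

\begin{thm}\label{thm-braden}
If $\cV$ is quasi-compact, then $q^+_*p^{+,!}:\D_\kappa(W)\to\D_\kappa(\cV)$ is left adjoint to $p^-_*q^{-,!}$. In particular it preserves compactness.
\end{thm}

Versions for stacks appear in \cite{DG16}, \cite[Appendix A]{KPS} and \cite{Des}. We deduce the twisted statement from \cite[Theorem 3.3.4]{DG14}. That theorem gives the same adjunction for $\Gm$-monodromic D-modules on an algebraic space $S$ of finite type with a $\Gm$-action. Its counit is induced by the open embedding $S^0\to S^+\times_SS^-$ of the fixed locus.

\begin{proof}
If an open substack of $W$ contains the image of $\cV$, then it contains the images of $\cV^\pm$. Using the adjunction $(j^*,j_*)$ for open embeddings, we reduce to the case where $W=S/H$ with $H=\mathrm{GL}_N$, and $\cV$ is a connected component. By \cite[\S1.4]{HL}, we then have $\cV=S^0/L$ and $\cV^\pm=S^\pm/H^\pm$. Here $L$ and $H^\pm$ are the Levi and the parabolics of a cocharacter $\lambda$ of $H$, and $S^0$ is a component of $S^\lambda$ with attractor and repeller $S^\pm$.

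First consider $S/L$ in place of $W$. Let $\wt S\to S$ be the $\mathbf T$-torsor $\kappa$. Over $S^0$, $\lambda$ acts on its fibers through a cocharacter $\mu$ of $\mathbf T$. If $\mu^*\chi$ is nontrivial, then $\D_\kappa(\cV)=0$ and there is nothing to prove.

Otherwise, let $\Gm$ act on $\wt S$ through the central cocharacter $(\lambda,\mu^{-1})$ of $L\times\mathbf T$. The preimage of $S^0$ is open and closed in the fixed locus, and its attractor and repeller are the preimages of $S^\pm$. Objects of $\D_\kappa(S/L)$ are $\Gm$-equivariant on $\wt S$. Apply \cite{DG14} to the spaces $(L\times\mathbf T)^n\times\wt S$. The functors and the counit commute with the $\chi$-twisted simplicial pullbacks. Passing to the limit gives an adjoint pair $(F_L,R_L)$ for $S/L$.

Now let $f:S/L\to S/H$ be the projection. It is smooth of relative dimension $2d$, where $d=\dim H^\pm/L$. The maps $S^\pm/L\to S^\pm/H^\pm$ are affine space bundles of dimension $d$. Hence
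\[q_*^+p^{+,!}\simeq F_L\circ f^![-2d]\simeq F_L\circ f^*[2d],\qquad p^-_*q^{-,!}\simeq f_*\circ R_L[-2d].\]
These functors are adjoint.
\end{proof}

\section{Well-definedness results}\label{app-wd}

\subsection{Modifications at a point}\label{ssec-modif}

Call $E_M\in Y_M$ \emph{deep} if $H^1(X,\fu_{E_M})=0$. This is an open condition. Filter $U$ by $\gamma$-weights and use that $\Gamma$-invariants are exact. It follows that $\fq_P$ is smooth, and that its fiber over a deep point is the classifying stack of the unipotent group $H^0(X,U_{E_M})^\Gamma$. So over the deep locus $\fq_P$ is a unipotent gerbe, and $\fq_P^*$ is an equivalence there, also after base change.

Let $y\in X$ have trivial stabilizer, and let $z$ be a uniformizer at $y$. Let $E$ be an equivariant $H$-torsor trivialized on the formal disc at $y$, and let $g\in H((z))$. We write $E^g$ for the equivariant torsor that agrees with $E$ away from $\Gamma y$ and whose sections on the disc at $y$ are $gH[[z]]$.

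We have $\gamma(z)^nP[[z]]\gamma(z)^{-n}\subset P[[z]]$ for $n\ge0$. So for a $P$-torsor $E$, the torsor $\rho_n(E):=E^{\gamma(z)^{-n}}$ does not depend on the trivialization. The map $\rho_n:Y_P\to Y_P$ is the bundle associated with the $P[[z]]$-space
\[P[[z]]\gamma(z)^nP[[z]]/P[[z]].\]
This is an affine space, on which $P[[z]]$ acts through jets of finite order. The fiber of $\rho_n$ through $E$ consists of the $E^u$ with $u\in\gamma(z)^{-n}U[[z]]\gamma(z)^n/U[[z]]$.

The map $\rho_n$ covers an automorphism of $Y_M$, which twists the weight $m$ part of $\fu_{E_M}$ by $\cO(nm\,\Gamma y)$. For $n\gg0$ it moves any given quasi-compact subset into the deep locus. So, locally on $Y_M$, the map $\fq_P$ is an affine space bundle followed by a unipotent gerbe. In particular $\fq_P$ is quasi-compact, and $\fq_P^*$ is fully faithful after any base change. Also, for $n\gg0$ the fiber of $\rho_n$ through $E$ is a torsor under a unipotent group over the fiber of $\fq_P$ through $E$.

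\subsection{Proof of Proposition \ref{prop-wd}(1)}\label{ssec-reduction}

The degree of the underlying torsor in $\pi_1(G)\otimes\mathbb Q$ splits $Y$ into open and closed substacks. We may treat one of them at a time, and we still call it $Y$.

\begin{lem}\label{lem-reduction}
There is a cofinal family of quasi-compact open substacks $j:\cU\to Y$ with the following properties.
\begin{enumerate}
\item The complement of $\cU$ is covered by locally closed embeddings $\fp_P:\fq_P^{-1}(\cV)\to Y$ that avoid $\cU$. Here $P\in\Par'$, and $\cV\subset Y_M$ is open, quasi-compact and deep. Finitely many suffice over any quasi-compact open substack of $Y$.
\item The functor $j^*$ has a left adjoint $j_!$, for every twisting.
\end{enumerate}
\end{lem}

\begin{proof}
We use the following result of \cite[\S\S7--10]{DG15}. Let $c=\max(0,2g-2)$, where $g$ is the genus of $X$. Let $\theta$ be a rational coweight of the given degree with $\langle\alpha_i,\theta\rangle\ge c$ for all $i$. Let $\Bun_G^{\le\theta}$ be the quasi-compact open substack where the Harder--Narasimhan coweight is at most $\theta$. Let $\lambda\not\le\theta$ be dominant of the same degree, and let $P\ne G$ correspond to $\{i:\langle\alpha_i,\lambda\rangle\le c\}$. Then
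\[\Bun_P\times_{\Bun_M}\Bun_M^{\le\lambda}\to\Bun_G\]
is a locally closed embedding. Its image contains the stratum $\lambda$ and avoids $\Bun_G^{\le\theta}$. Moreover, $H^1(X,\fu_{E_M})=0$ on $\Bun_M^{\le\lambda}$.

Let $\cU$ be the preimage of $\Bun_G^{\le\theta}$. The Harder--Narasimhan coweight $\lambda$ of an equivariant torsor is $\Gamma$-invariant. So $P\in\Par'$, and the embedding above is $\Gamma$-equivariant. Taking fixed points gives (1).

On $\fq_P^{-1}(\cV)$ the functor $\fq_{P,*}$ is an equivalence. By Theorem \ref{thm-braden}, $!$-restriction to $\fq_P^{-1}(\cV)$ from any quasi-compact open substack containing it preserves compactness. By Lemma \ref{lem-trunc}, $!$-extension exists from $\cU$ to every larger quasi-compact open substack. These extensions are compatible with restriction, which gives (2).
\end{proof}

The objects $j_!F$, with $F\in\D_\kappa(\cU)$ compact, are compact generators of $\D_\kappa(Y)$. Since $\Id\simeq\colim_\cU j_!j^*$, every compact object has this form.

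\qed[Proposition \ref{prop-wd}(1)]

\subsection{Quasi-maps}

We cover $\Yg P$ by a stack of quasi-maps, as in \cite{Bar}. Put $V'=\Lambda^{\dim\fu}\mathfrak g$. Its subspace of top $\gamma$-weight is the line $\ell=\Lambda^{\dim\fu}\fu$, whose stabilizer is $P$.

Let $\QM$ classify $E\in Y(S)$ together with a $\Gamma$-stable invertible subsheaf $\cL\to V'_E$. We require that this map be nonzero on each fiber of $X\times S\to S$ and satisfy the equations of $G/P\subset\mathbb P(V')$. The part $\QM^d$ where $\deg\cL=d$ is closed in a relative Quot scheme, so it is proper over $Y$. The locus where $\cL$ is a subbundle is an open substack $\jmath:Y_P\to\QM$. Put $Y_P^d=Y_P\cap\QM^d$; it is quasi-compact over $Y$.

There is a natural map $\pi:\QM\to\Yg P$, and every $S$-point of $\Yg P$ lifts to $\QM$ Zariski locally on $S$. Indeed, we can shrink $S$ and the domain of the reduction so that two things hold: the domain is the complement of a $\Gamma$-stable relative effective divisor $D$ containing the ramification points, and the line subbundle defined by the reduction has an invariant generator. This generator extends to a map $\cO(-nD)\to V'_E$.

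Let $\Div$ be the scheme of $\Gamma$-stable effective divisors on $X$. Its components are projective, and
\begin{equation}\label{eq-QM}
\QM^+:=Y_P\times_{\Yg P}\QM\simeq Y_P\times\Div,\qquad\cL=\ell_{E_P}(-D).
\end{equation}
The part where $\deg D=e$ is the locus in $\QM$ where the zero scheme of $\cL\to V'_E$ is flat of degree $e$. So these parts form the flattening stratification of $\QM$ for this finite scheme.

\begin{lem}\label{lem-gen}\hfill
\begin{enumerate}
\item The diagonal of $\fp_P^\gen$ is a closed embedding. Hence a map $W\to\Yg P\times W'$, with $W$ and $W'$ algebraic stacks, is proper if $W\to Y\times W'$ is proper.
\item For $W$ of finite type with a map to $\Yg P$, the base changes of the $Y_P^d$ form a finite stratification of $W$. In particular $\iota_P^!$ is conservative.
\end{enumerate}
\end{lem}

\begin{proof}
Both claims can be checked after lifting locally to $\QM$. Two quasi-maps give the same generic reduction exactly when $\cL_1\otimes\cL_2\to\Lambda^2V'_E$ vanishes. This is a closed condition on the base, which proves (1). Claim (2) follows from the description of \eqref{eq-QM}.
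\end{proof}

\subsection{Proof of Proposition \ref{prop-wd}(2) and (3)}

\begin{lem}\label{lem-jshriek}
For every $F\in\D_\kappa(Y_M)$, the partially defined left adjoint $\jmath_!$ is defined on $\fq_P^*F$. The $!$-pullback of $\jmath_!\fq_P^*F$ to $\QM^+$ is pulled back from $\QM^0:=Y_M\times\Div$.
\end{lem}

\begin{proof}
A filtered point of $\QM$ over $E_P$ is a subsheaf $\cL\to(V'_{\ge m})_{E_P}$, for some $\gamma$-weight $m$, whose projection to the graded piece is nonzero on each fiber. Take $m$ to be the top weight. We see that $\QM^0$ is open and closed in $\Grad(\QM)$, with attractor $\QM^+$.

By \eqref{eq-QM}, each point of $\QM$ determines an $M$-torsor. Let $W\subset\QM$ be a quasi-compact open substack for which all these torsors are deep. The preimage $W^+\subset\QM^+$ of $W$ is then the full preimage of a quasi-compact open $W^0\subset\QM^0$, and $W^+\to W^0$ is a unipotent gerbe. So every twisted D-module on $W^+$ is pulled back from $W^0$. By Theorem \ref{thm-braden}, $!$-restriction from $W$ to each stratum preserves compactness. By Lemma \ref{lem-trunc}, $!$-extension from $W\cap Y_P$ to $W$ is defined on all objects, for any twisting on $W$.

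We reduce to this case by modification. Let $\QM_y\subset\QM$ be the open substack where $\cL$ is a subbundle at $y$. These substacks cover $\QM$ as $y$ runs over the points with trivial stabilizer. A point of $\QM_y$ has a $P$-reduction on the disc at $y$. So $\rho_n$ extends to an affine space bundle $\rho_n:\QM_y\to\QM_y$, which does not change the zero scheme of $\cL$.

Let $W_0\subset\QM_y$ be open and quasi-compact. For $n\gg0$ the open substack $W:=\rho_n(W_0)$ is deep in the above sense. Put $W_1:=\rho_n^{-1}(W)$. The substacks $W_1$ so obtained cover $\QM$.

The twisting $\kappa$ on $W_1$ descends to $W$. Indeed, consider the smooth stack of points of $Y$ with a $P$-reduction on a large infinitesimal neighborhood of $y$. The bundle $\rho_n$, together with the map from its source to $Y$, is pulled back from an affine space bundle over this stack. Line bundles descend uniquely along affine space bundles over smooth stacks.

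On $W_1\cap Y_P$ the map $\fq_P$ factors through $\rho_n$. So $\fq_P^*F\simeq\rho_n^*F'$ there, for an object $F'$ on $W\cap Y_P$. By smooth base change, $\jmath_!\fq_P^*F$ is defined over $W_1$ and equals $\rho_n^*\jmath_!F'$. These local extensions are compatible with restriction to open substacks, so they glue.

Finally, the preimage of $W_1$ in $\QM^+$ is the full preimage of an open substack of $\QM^0$, namely a translate of $W^0$. The restriction of $\rho_n^*\jmath_!F'$ to it is pulled back from that open substack. The second claim is local on $\QM^0$, so it follows.
\end{proof}

By Lemma \ref{lem-gen}(1), $\pi$ is proper on each $\QM^d$. So $\pi^!$ has a left adjoint $\pi_!$ that satisfies base change, and $\pi_!\jmath_!\fq_P^*$ is left adjoint to $\CT_P^\gen$. By \eqref{eq-QM} and Lemma \ref{lem-jshriek}, $\iota_P^!\pi_!\jmath_!\fq_P^*F$ is the pushforward along $Y_P\times\Div\to Y_P$ of an object pulled back from $Y_M\times\Div$. It is therefore pulled back from $Y_M$. So the left adjoint takes values in $\IGP$.

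By Lemma \ref{lem-gen}(2), $\CT_P^\gen$ is conservative on $\IGP$, so the image of its left adjoint generates $\IGP$. This left adjoint preserves compactness, and $\D_\kappa(Y_M)$ is compactly generated. Hence $\IGP$ is generated by objects that are compact in $\D_\kappa(\Yg P)$, and $\Av_P$ is continuous. This proves (2).

The functor $\pi^!$ is conservative, so the image of $\pi_!$ generates $\D_\kappa(\Yg P)$. The left adjoint of $(\fp^\gen_{P\to Q})^!$ is defined on this image, because the maps $\QM^d\to\Yg Q$ are proper. So it is defined everywhere.

Let $L$ be the Levi subgroup of $Q$. Then $Y_P=Y_Q\times_{Y_L}Y_{P\cap L}$, and base change gives
\[\CT_P^\gen\circ(\fp^\gen_{P\to Q})^!\simeq\fq_{P\cap L,*}\circ\fp_{P\cap L}^!\circ\CT_Q^\gen .\]
Passing to left adjoints shows that $\fp^\gen_{P\to Q,!}$ sends the generators of $\IGP$ into $\mathbf I_\kappa(G,Q)$. This proves (3).

\qed[Proposition \ref{prop-wd}]

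\begin{thebibliography}{Gai17}

\bibitem[Alv]{Alv} D.~Alvis, \emph{The duality operation in the character ring of a finite Chevalley group}, Bull. Amer. Math. Soc. (N.S.) 1 (1979).

\bibitem[BS]{BS} V.~Balaji and C.~S.~Seshadri, \emph{Moduli of parahoric $\mathcal G$-torsors on a compact Riemann surface}, J. Algebraic Geom. 24 (2015); arXiv:1009.3485.

\bibitem[Bar]{Bar} J.~Barlev, \emph{D-modules on spaces of rational maps}, Compos. Math. 150 (2014).

\bibitem[Ber]{Ber} D.~Beraldo, \emph{Deligne--Lusztig duality on the stack of local systems}, arXiv:1906.00934.

\bibitem[BC]{BC} D.~Beraldo and L.~Chen, \emph{Automorphic gluing}, arXiv:2204.09141.

\bibitem[BBK]{BBK} J.~Bernstein, R.~Bezrukavnikov and D.~Kazhdan, \emph{Deligne--Lusztig duality and wonderful compactification}, Selecta Math. 24 (2018); arXiv:1701.07329.

\bibitem[Bog]{Bog} E.~Bogdanova, \emph{Quantum Betti geometric Langlands functor}, arXiv:2606.29585.

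\bibitem[BG]{BG} A.~Braverman and D.~Gaitsgory, \emph{Geometric Eisenstein series}, Invent. Math. 150 (2002).

\bibitem[Che]{Che} L.~Chen, \emph{Deligne--Lusztig duality on the moduli stack of bundles}, Represent. Theory 27 (2023), 608--668; arXiv:2008.09348.

\bibitem[Cur]{Cur} C.~W.~Curtis, \emph{Truncation and duality in the character ring of a finite group of Lie type}, J. Algebra 62 (1980).

\bibitem[DH]{DH} C.~Damiolini and J.~Hong, \emph{Local types of $(\Gamma,G)$-bundles and parahoric group schemes}, arXiv:2210.02379.

\bibitem[DP]{DP} C.~De Concini and C.~Procesi, \emph{Complete symmetric varieties}, in: Invariant Theory, Lecture Notes in Math. 996, Springer, 1983.

\bibitem[DL]{DL} P.~Deligne and G.~Lusztig, \emph{Duality for representations of a reductive group over a finite field}, J. Algebra 74 (1982).

\bibitem[Des]{Des} P.~Descombes, \emph{Hyperbolic localization in Donaldson--Thomas theory}, arXiv:2506.22400.

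\bibitem[DG13]{DG13} V.~Drinfeld and D.~Gaitsgory, \emph{On some finiteness questions for algebraic stacks}, Geom. Funct. Anal. 23 (2013); arXiv:1108.5351.

\bibitem[DG14]{DG14} V.~Drinfeld and D.~Gaitsgory, \emph{On a theorem of Braden}, Transform. Groups 19 (2014), 313--358; arXiv:1308.3786.

\bibitem[DG15]{DG15} V.~Drinfeld and D.~Gaitsgory, \emph{Compact generation of the category of D-modules on the stack of $G$-bundles on a curve}, Camb. J. Math. 3 (2015); arXiv:1112.2402.

\bibitem[DG16]{DG16} V.~Drinfeld and D.~Gaitsgory, \emph{Geometric constant term functor(s)}, Selecta Math. 22 (2016), 1881--1951; arXiv:1311.2071.

\bibitem[DW]{DW} V.~Drinfeld and J.~Wang, \emph{On a strange invariant bilinear form on the space of automorphic forms}, Selecta Math. 22 (2016); arXiv:1503.04705.

\bibitem[Gai15]{Gai15} D.~Gaitsgory, \emph{Outline of the proof of the geometric Langlands conjecture for $\mathrm{GL}_2$}, Ast\'erisque 370 (2015).

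\bibitem[Gai17]{Gai17} D.~Gaitsgory, \emph{A ``strange'' functional equation for Eisenstein series and miraculous duality on the moduli stack of bundles}, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017); arXiv:1404.6780.

\bibitem[HL]{HL} D.~Halpern-Leistner, \emph{On the structure of instability in moduli theory}, arXiv:1411.0627.

\bibitem[KPS]{KPS} T.~Kinjo, H.~Park and P.~Safronov, \emph{Cohomological Hall algebras for 3-Calabi--Yau categories}, arXiv:2406.12838.

\bibitem[Lur]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Nam]{Nam} T.~Nam, \emph{$\mathrm{D\text{-}mod}(\Bun_G^{\mathrm I})$ is compactly generated}, arXiv:2411.03057.

\bibitem[PR]{PR} G.~Pappas and M.~Rapoport, \emph{On tamely ramified $\mathcal G$-bundles on curves}, arXiv:2209.13457.

\bibitem[Wan]{Wan} J.~Wang, \emph{On an invariant bilinear form on the space of automorphic forms via asymptotics}, Duke Math. J. 167 (2018); arXiv:1609.00400.

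\bibitem[YD]{YD} A.~Yom Din, \emph{On the Deligne--Lusztig involution for character sheaves}, Selecta Math. 25 (2019).

\end{thebibliography}

\end{document}
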